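\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Sp{\mathbb{S}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ip[1]{\langle #1\rangle}

\title{Uniqueness and Nonuniqueness in Inverse Scattering from Cross Sections at a Fixed Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the recovery of a scatterer in $\R^m$, $m=2,3$, from the modulus of its far field pattern, when the frequency is fixed and each incident field is a single plane wave. We prove that these data determine the complex far field pattern of the scatterer if one known ball, larger than the target and at an explicit distance from it, is added to the scene. A ball of arbitrary radius leaves at most two possibilities, and two arbitrarily small balls leave one. The results hold at every frequency, for obstacles and for absorbing media, with all multiple scattering included. The proof uses the factorization of a modified far field operator. We also show that in the plane, without a reference object, uniqueness fails even up to translation: there are smooth, real, compactly supported inhomogeneities that are not congruent and have the same cross section for all incident and observation directions.
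\end{abstract}

\section{Introduction}

In optics and in particle scattering, detectors record the intensity of a wave but not its phase. We ask whether such measurements at one frequency identify the object that scattered the wave. To fix ideas, let the object be a medium in $\R^m$, $m=2,3$, whose refractive index $n$ equals one outside a bounded set. It is probed by the plane wave $u^i(x,d)=e^{ikx\cdot d}$, where $k>0$ is the wave number and $d$ lies on the unit sphere $\Sp$. The total field $u=u^i+u^s$ satisfies
\begin{equation}\label{medium}
\Delta u+k^2nu=0\quad\mbox{in }\R^m,\qquad
\lim_{r\to\infty}r^{\frac{m-1}{2}}\Big(\frac{\partial u^s}{\partial r}-iku^s\Big)=0,
\end{equation}
uniformly in $\hat x=x/r$, $r=|x|$. The far field pattern $u_\infty$ is defined by
\[
u^s(x,d)=e^{ikr}r^{-\frac{m-1}{2}}\big(u_\infty(\hat x,d)+O(1/r)\big).
\]
The measured quantity is the differential cross section $|u_\infty|^2$. The function $u_\infty$ on $\Sp\times\Sp$ determines a smooth medium or obstacle \cite{Buk}, \cite{CK}, \cite{KK}. Its modulus does not, because a translation by $y$ multiplies $u_\infty$ by $e^{iky\cdot(d-\hat x)}$ \cite{KR}. This leaves two questions.
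\begin{enumerate}
\item Does the cross section at one frequency determine the scatterer if translations are ruled out by placing a known reference ball in the scene?
\item Does it determine the scatterer up to translation if there is no reference ball?
\end{enumerate}

The reference ball, used with phased data in \cite{LLZ}, is a common device in phaseless imaging, and it works numerically with plane waves \cite{DZG}. The uniqueness theorems that support it, however, use more data. Xu, Zhang and Zhang \cite{XZZ} illuminate the scene with coherent superpositions of two plane waves. Zhang and Guo \cite{ZG} use superpositions of a plane wave and point sources. Ji, Liu and Zhang \cite{JLZ} vary the strength of a reference point scatterer. For single plane waves, Novikov \cite{Nov} and Novikov and Sivkin \cite{NS} recover a potential with the help of known background scatterers, but they need arbitrarily high frequencies, where multiple scattering is negligible.

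The second question goes back to attempts to recover the phase from unitarity \cite{Newton}, \cite{Martin}, \cite{IM}; see \cite[Chapter X]{CS}. Ambiguous amplitudes with finitely many partial waves were found in \cite{Cri}, but they were not realized by compactly supported media. The support condition matters, since in the plane there are nonzero rapidly decreasing potentials whose amplitude vanishes at one energy \cite{GN}.

To our knowledge both questions have remained open. We answer the first one affirmatively for $m=2,3$. If the target lies in a ball of radius $a$, then any reference ball of radius $R>a$ will do, provided the two centers are at least $6a+3R$ apart (Theorem \ref{main}). Two arbitrarily small balls can be used instead (Corollary \ref{small}). We answer the second question negatively for planar media (Theorem \ref{counter}).

Our starting point is the modified far field operator of Cakoni, Lee, Monk and Zhang \cite{CLMZ}, which builds on \cite{CCMM}. They subtract from the data the far field pattern of an auxiliary impedance problem, and they factor the difference through the total fields of that problem. Their aim is to obtain eigenvalues that serve as a target signature. For us the auxiliary scatterer is the reference ball, and the subtraction cannot be performed because the phase is missing. The factorization is still available. It shows that, for suitable complex directions, the unknown waves reflected by the ball grow more slowly than the known far field pattern of the ball. This gap in growth fixes the phase.

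Section \ref{form} states the inverse problem. In Section \ref{modif} we factor the modified far field pattern and split the data. Section \ref{complex} contains the estimates for complex directions, and Section \ref{det} the uniqueness theorem. The counterexample is constructed in Section \ref{non}.

\section{Formulation of the Inverse Problem}\label{form}

We fix $k>0$. Unless another equation is named, a \emph{solution} is a solution of $\Delta w+k^2w=0$. It is \emph{radiating} if it satisfies the condition at infinity in \eqref{medium}. For a closed surface $\Sigma$ with outward normal $\nu$ we write
\[
[w,v]_\Sigma:=c_m\int_\Sigma\Big(w\frac{\partial v}{\partial\nu}-v\frac{\partial w}{\partial\nu}\Big)\dd S,
\qquad c_2=\frac{e^{i\pi/4}}{\sqrt{8\pi k}},\quad c_3=\frac1{4\pi}.
\]
If $w$ and $v$ are radiating solutions outside $\Sigma$, then $w_\infty(\hat x)=[w,u^i(\cdot,-\hat x)]_\Sigma$ and $[w,v]_\Sigma=0$. By Rellich's lemma, $w_\infty=0$ implies that $w$ vanishes in the unbounded component of its domain \cite{CK}.

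The reference ball $B$ and the ball $\Omega$ that contains the target are
\[
B:=\{|x|<R\},\qquad \Omega:=\{|x-p|<a\},\qquad \overline B\cap\overline\Omega=\emptyset .
\]
On $\partial B$ we impose
\begin{equation}\label{bc}
\frac{\partial u}{\partial\nu}+\lambda u=0,
\end{equation}
where $\lambda$ is a known constant with $\Im(\lambda)\ge0$. We allow $\lambda=\infty$, which stands for $u=0$.

The physical nature of the target plays no role in the proof. We therefore describe it by the linear space $\mathcal C\subset H^{1/2}(\partial\Omega)\times H^{-1/2}(\partial\Omega)$ of Cauchy data of the total fields that it admits in $\Omega$. Let
\[
\mathcal H:=\{v\in H^1(\Omega):\ \Delta v+k^2v=0\}
\]
be the space of incident fields. Plane waves span a dense subspace of $\mathcal H$, as one sees by expanding in spherical harmonics about $p$.

\begin{definition}\label{adm}
The scatterer $\mathcal C$ is \emph{admissible} if the following holds. Take a finite, possibly empty, family of balls whose closures are disjoint from each other and from $\overline\Omega$, each with a condition of the form \eqref{bc}. Then for every $v\in\mathcal H$ there is exactly one radiating $H^1_{loc}$ solution $w$ outside $\Omega$ and these balls such that $w$ satisfies the conditions on the balls and the Cauchy data of $v+w$ on $\partial\Omega$ belong to $\mathcal C$. Moreover, $w$ depends continuously on $v$.
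\end{definition}

This says only that the direct problem is well posed. By the Fredholm alternative, Rellich's lemma and unique continuation, it holds for sound-soft, sound-hard and passive impedance Lipschitz obstacles with connected complement, and for media with $n\in L^\infty$ and $\Im(n)\ge0$, whenever they are compactly contained in $\Omega$.

We denote by $u_\infty(\hat x,d)$ the far field pattern of the target alone, and by $U_\infty(\hat x,d)$ that of the target together with $B$. The \emph{data} are the values of $|U_\infty|$ on $\Sp\times\Sp$. The \emph{inverse problem} is to determine $u_\infty$ from the data. We make one geometric assumption.

\begin{assumption}\label{sep}
The centers of $B$ and $\Omega$ satisfy $|p|\ge 6a+3R$.
\end{assumption}

\begin{remark}
The function $|U_\infty|^2$ is real analytic. It is therefore enough to measure it on a nonempty open subset of $\Sp\times\Sp$.
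\end{remark}

When two scatterers are compared, the quantities that belong to the second one carry a tilde.

\section{The Modified Far Field Pattern and Its Splitting}\label{modif}

Our auxiliary problem is scattering by $B$ alone. Let $h(\cdot,d)=u^i(\cdot,d)+h^s(\cdot,d)$ be its total field and $h_\infty$ its far field pattern. The kernel of the modified far field operator is $U_\infty-h_\infty$. For $v\in\mathcal H$ let $Wv$ be the field $w$ of Definition \ref{adm} in the presence of $B$. We define a bounded bilinear form on $\mathcal H\times\mathcal H$ by
\[
T(v',v):=[Wv,v']_{\partial\Omega}.
\]

\begin{lemma}\label{fact}
The far field pattern of $Wv$ is $T(h(\cdot,-\hat x),v)$. In particular,
\begin{equation}\label{factor}
U_\infty(\hat x,d)-h_\infty(\hat x,d)=T\big(h(\cdot,-\hat x),h(\cdot,d)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=Wv$ and $\Sigma=\partial\Omega\cup\partial B$. Adding the identities $w_\infty(\hat x)=[w,u^i(\cdot,-\hat x)]_\Sigma$ and $0=[w,h^s(\cdot,-\hat x)]_\Sigma$ gives $w_\infty(\hat x)=[w,h(\cdot,-\hat x)]_\Sigma$. The integral over $\partial B$ vanishes because $w$ and $h$ both satisfy \eqref{bc}. Formula \eqref{factor} follows, since the total field of the whole scene is $h(\cdot,d)+Wh(\cdot,d)$.
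\end{proof}

We now separate the two parts of $h$. Set $v_0(d):=h^s(\cdot,d)|_\Omega$ and $v_1(d):=u^i(\cdot,d)|_\Omega$, and let
\[
M_{\alpha\beta}(\hat x,d):=T\big(v_\alpha(-\hat x),v_\beta(d)\big),\qquad \alpha,\beta\in\{0,1\}.
\]
Then \eqref{factor} becomes $U_\infty=X+Y$, where
\begin{equation}\label{XY}
X:=A+M_{01},\qquad Y:=M_{10}+M_{11},\qquad A:=h_\infty+M_{00}.
\end{equation}
Here $X$ is radiated by the ball and $Y$ by the target. Both are unknown, because the target sends waves back to the ball. All these functions are real analytic on the connected manifold $\Sp\times\Sp$.

For a closed ball $K$, let $\mathcal E(K)$ be the space of functions on $\Sp$ of the form $\theta\mapsto\ip{\phi,e^{-ik\theta\cdot y}}$, where $\phi$ is a distribution in $y$ supported in $K$. Convolution shows that
\begin{equation}\label{conv}
f\in\mathcal E(K),\ g\in\mathcal E(K')\quad\Longrightarrow\quad f\overline g\in\mathcal E(K-K').
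\end{equation}
The field $h^s$ depends linearly and continuously on the Cauchy data of the plane wave on $\partial B$, and $v_1$ is the restriction of the plane wave to $\Omega$. Consequently:
\begin{itemize}
\item as functions of $\hat x$, we have $A,M_{01}\in\mathcal E(\overline B)$ and $M_{10},M_{11}\in\mathcal E(\overline\Omega)$;
\item as functions of $d$, we have $A,M_{10}\in\mathcal E(\overline B)$ and $M_{01},M_{11}\in\mathcal E(-\overline\Omega)$.
\end{itemize}
The next fact is well known from the theory of the scattering support \cite{KS}.

\begin{lemma}\label{split}
Let $K_1,\dots,K_N$ be pairwise disjoint closed balls and let $f_j\in\mathcal E(K_j)$. If $\sum_jf_j=0$, then every $f_j$ is zero.
\end{lemma}

\begin{proof}
Convolution with the fundamental solution gives a radiating solution $w_j$ outside $K_j$ with far field pattern $f_j$. By Rellich's lemma, $w_1=-\sum_{j>1}w_j$ outside the balls. The right-hand side is a solution near $K_1$. Hence $w_1$ extends to an entire radiating solution, which must vanish. The same applies to each $w_j$.
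\end{proof}

Once the phase is known, the reference ball can be removed. This step does not use Assumption \ref{sep}.

\begin{lemma}\label{remove}
If $U_\infty=\tilde U_\infty$, then $u_\infty=\tilde u_\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{split}, applied in $\hat x$ and then in $d$, gives $M_{11}=\tilde M_{11}$. By the density of plane waves $T=\tilde T$. Lemma \ref{fact} and Rellich's lemma then give $W=\tilde W$.

Let $u=u^i+u^s$ be a total field of the first scatterer in free space. Let $w'$ be the radiating solution outside $B$ for which $u^s+w'$ satisfies \eqref{bc}, and put $v:=(u^i-w')|_\Omega$. Then $u^s+w'=Wv=\tilde Wv$. Thus $u$ has the same Cauchy data on $\partial\Omega$ as $v+\tilde Wv$, and these lie in $\tilde{\mathcal C}$. So $u$ is also the total field of the second scatterer in free space.
\end{proof}

Next we isolate the interference term in the data. Separating the supports of auto- and cross-correlations is the principle of off-axis holography \cite{LU}, and it is used in \cite{NS} for Fourier transforms on $\R^m$. Lemma \ref{split} lets us do the same on a single sphere.

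\begin{lemma}\label{two}
Let Assumption \ref{sep} hold, let $K$ be $\overline\Omega$ or $-\overline\Omega$, and let $f,\tilde f,g,\tilde g$ be real analytic on $\Sp\times\Sp$. Suppose that in one of the two variables, for every value of the other, $f,\tilde f\in\mathcal E(\overline B)$ and $g,\tilde g\in\mathcal E(K)$. If $|f+g|=|\tilde f+\tilde g|$, then $f\overline g=\tilde f\,\overline{\tilde g}$, and one of the following holds on all of $\Sp\times\Sp$:
\begin{enumerate}
\item[(a)] $|f|=|\tilde f|$, $|g|=|\tilde g|$ and $f\tilde g=\tilde fg$;
\item[(b)] $|f|=|\tilde g|$ and $|g|=|\tilde f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|f+g|^2=(|f|^2+|g|^2)+f\overline g+g\overline f$. By \eqref{conv}, the three terms are associated with the ball of radius $2\max(a,R)$ about $0$ and the two balls of radius $a+R$ about $\pm p$. These closed balls are disjoint by Assumption \ref{sep}. Lemma \ref{split} gives
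\[
f\overline g=\tilde f\,\overline{\tilde g},\qquad |f|^2+|g|^2=|\tilde f|^2+|\tilde g|^2 .
\]
Hence $(|f|^2-|\tilde f|^2)(|f|^2-|\tilde g|^2)=0$, and by analyticity one factor vanishes identically. If it is the second, we have (b). If it is the first, then also $|g|=|\tilde g|$, and
\[
|f\tilde g-\tilde fg|^2=2|f|^2|g|^2-2|f\overline g|^2=0. \qedhere
\]
\end{proof}

\section{Analysis of the Far Field Pattern for Complex Directions}\label{complex}

Any two directions lie in a common plane, so we may work with one plane at a time. Fix orthonormal vectors $\mathbf e_1,\mathbf e_2\in\R^m$. For $z\in\C^*:=\C\setminus\{0\}$ put
\begin{equation}\label{theta}
\theta(z):=\frac{z+z^{-1}}2\,\mathbf e_1+\frac{z-z^{-1}}{2i}\,\mathbf e_2,\qquad \ip z:=\max(|z|,|z|^{-1}).
\end{equation}
Then $\theta\cdot\theta=1$ and $|\Im\,\theta(z)|\le\ip z/2$, and the real directions correspond to $|z|=1$. We substitute
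\[
\hat x=\theta(z_1),\qquad d=\theta(1/z_2),\qquad\mbox{so that}\qquad \hat x\cdot d=\frac12\Big(z_1z_2+\frac1{z_1z_2}\Big).
\]

The auxiliary problem is solved by separation of variables. For $m=3$, let $J_\ell$ and $H_\ell$ be the spherical Bessel and Hankel functions of the first kind, let $P_\ell$ be the Legendre polynomials, and let $\epsilon_\ell=2\ell+1$. For $m=2$, take the cylindrical functions, the Chebyshev polynomials, and $\epsilon_0=1$, $\epsilon_\ell=2$ for $\ell\ge1$. Then
\begin{equation}\label{series}
h^s(x,d)=-\sum_{\ell\ge0}\epsilon_\ell i^\ell b_\ell H_\ell(k|x|)P_\ell\Big(\frac x{|x|}\cdot d\Big),\qquad
b_\ell:=\frac{kJ_\ell'(kR)+\lambda J_\ell(kR)}{kH_\ell'(kR)+\lambda H_\ell(kR)},
\end{equation}
with $b_\ell=J_\ell(kR)/H_\ell(kR)$ if $\lambda=\infty$. For a constant $c\ne0$ we have
\[
h_\infty=c\,G(z_1z_2),\qquad G(\zeta):=\sum_{\ell\ge0}\epsilon_\ell b_\ell P_\ell\Big(\frac{\zeta+\zeta^{-1}}2\Big).
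\]
We use the standard expansions of Bessel functions of large order \cite[Sections 2.4 and 3.4]{CK}, together with $tJ_\ell'(t)/J_\ell(t)\sim\ell$ and $tH_\ell'(t)/H_\ell(t)\sim-\ell$. They show that $b_\ell/|b_\ell|$ tends to $i$ or to $-i$ as $\ell\to\infty$, and that
\begin{equation}\label{asym}
|b_\ell|=e^{o(\ell)}\frac{(kR)^{2\ell}}{(2\ell)!},\qquad
|b_\ell H_\ell(kr)|=\frac{e^{o(\ell)}}{\ell!}\Big(\frac{kR^2}{2r}\Big)^\ell,
\end{equation}
locally uniformly in $r>0$. For a real unit vector $y$, the function $P_\ell(y\cdot\theta(z))$ is a Laurent polynomial of degree at most $\ell$ that is bounded by one on $|z|=1$. The maximum principle gives
\begin{equation}\label{bern}
|P_\ell(y\cdot\theta(z))|\le\ip z^\ell .
\end{equation}

We first bound the unknown terms. Let
\[
L:=|p|-a,\qquad \rho:=R^2/L,\qquad (\rho_0,p_0):=(\rho,0),\qquad(\rho_1,p_1):=(a,p).
\]

\begin{lemma}\label{upper}
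Each $M_{\alpha\beta}$ extends holomorphically to $(z_1,z_2)\in\C^*\times\C^*$. For every $\varepsilon>0$,
\begin{equation}\label{Mbound}
\big|e^{ik(p_\alpha\cdot\hat x-p_\beta\cdot d)}M_{\alpha\beta}\big|\le
C_\varepsilon\exp\Big(\frac k2\big((\rho_\alpha+\varepsilon)\ip{z_1}+(\rho_\beta+\varepsilon)\ip{z_2}\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $|x|\ge L$ in $\Omega$. By \eqref{asym} and \eqref{bern}, the series \eqref{series} with $d=\theta(z)$ converges on a slightly larger ball, locally uniformly in $z$, and is bounded there by $C_\varepsilon e^{k(\rho+\varepsilon)\ip z/2}$. Interior estimates give the same bound in $\mathcal H$. The plane wave $e^{ik(x-p)\cdot\theta(z)}$ has norm at most $C_\varepsilon e^{k(a+\varepsilon)\ip z/2}$ in $\mathcal H$. The claim follows because $T$ is bounded and $-\theta(z)=\theta(-z)$.
\end{proof}

Thus a reflection by the ball contributes the rate $\rho$, which is less than $R$. The far field pattern of the ball itself grows at the full rate $R$.

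\begin{lemma}\label{lower}
As $\sigma\to+\infty$ we have $\log|G(\sigma^2)|=kR\sigma+o(\sigma)$. Moreover,
\begin{equation}\label{mean}
\limsup_{\sigma\to\infty}\frac1{2\pi\sigma}\int_0^{2\pi}\log|G(\sigma^2e^{i\varphi})|\dd\varphi\ \ge\ \frac2\pi\,kR .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{asym} and \eqref{bern}, $|G(\zeta)|\le e^{kR\sigma+o(\sigma)}$ on $|\zeta|=\sigma^2$. At $\zeta=\sigma^2$ the factor $P_\ell$ is at least $\sigma^{2\ell}/(2\ell+1)$, since it is a Laurent polynomial in $\zeta$ with nonnegative coefficients and leading coefficient at least $1/(2\ell+1)$. After multiplication by $i$ or $-i$, all but finitely many $b_\ell$ have real part at least $|b_\ell|/2$. The exceptional terms grow polynomially. Keeping only the term $\ell=\lfloor kR\sigma/2\rfloor$ among the others, we get $|G(\sigma^2)|\ge e^{kR\sigma+o(\sigma)}$.

For \eqref{mean} we use a classical estimate for entire functions of order less than one, cf.\ \cite{Boas}. As a function of $t=(\zeta+\zeta^{-1})/2$, $G$ is entire of order $1/2$. Write its zeros as $t_j=(\zeta_j+\zeta_j^{-1})/2$ with $|\zeta_j|\ge1$. Then $\sum_j|\zeta_j|^{-1}<\infty$, and Hadamard's theorem gives
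\[
G(\zeta)=c'\prod_j\Big(1-\frac\zeta{\zeta_j}\Big)\Big(1-\frac1{\zeta\zeta_j}\Big),\qquad c'\neq0,
\]
because the $j$th factor equals $2(t_j-t)/\zeta_j$. For $s>1$ the mean of $\log|G|$ over $|\zeta|=s$ is therefore $\log|c'|+N(s)$, where $N(s):=\sum_j\log^+(s/|\zeta_j|)$.

If \eqref{mean} fails, then $N(s)\le b\sqrt s+C$ for all $s>0$, with some $b<2kR/\pi$. It follows that
\[
\log|G(\sigma^2)|-O(1)\le\sum_j\log\Big(1+\frac{\sigma^2}{|\zeta_j|}\Big)
=\int_0^\infty\frac{\sigma^2N(s)}{(s+\sigma^2)^2}\dd s\le\frac\pi2\,b\sigma+C .
\]
This contradicts the first assertion.
\end{proof}

We now compare the two rates.

\begin{lemma}\label{gap}
Let Assumption \ref{sep} hold. For any two admissible scatterers:
\begin{enumerate}
\item[(i)] $A\not\equiv0$ and $|A|\not\equiv|\tilde M_{01}|$;
\item[(ii)] if $R>a$, then $|A|\not\equiv|\tilde M_{10}|$ and $|A|\not\equiv|\tilde M_{11}|$;
\item[(iii)] if $A\tilde M_{01}=\tilde AM_{01}$ on $\Sp\times\Sp$, then $M_{01}=\tilde M_{01}$.
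\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
\mu:=\sqrt{\frac{\rho+a}{2\rho}},\qquad
\delta:=\frac12\Big(\rho\mu+\frac\rho\mu\Big)+\frac12\Big(\rho\mu+\frac a\mu\Big)=\sqrt{2\rho(\rho+a)} .
\]
By \eqref{Mbound}, the two summands of $\delta$ bound the growth rates of $M_{00}$ and $e^{-ikp\cdot d}M_{01}$, in units of $k\sigma$, on the torus
\[
\mathbb T_\sigma:=\{|z_1|=\mu\sigma,\ |z_2|=\sigma/\mu\}.
\]
Since $L\ge5a+3R$, we have $R^2/L^2+a/L\le(R/3+a)/L\le1/5$. As $\pi^2<10$, this gives
\begin{equation}\label{delta}
\delta^2=2R^2\Big(\frac{R^2}{L^2}+\frac aL\Big)\le\frac25R^2,\qquad\mbox{hence}\qquad\delta<\frac2\pi R .
\end{equation}

For $f$ holomorphic on $\C^*\times\C^*$ let $f^\#(z_1,z_2):=\overline{f(1/\bar z_1,1/\bar z_2)}$. If $|f|=|g|$ for real directions, then $ff^\#=gg^\#$ everywhere. The exponential factor on the left of \eqref{Mbound} has modulus one for real directions, so it cancels in $M_{\alpha\beta}M_{\alpha\beta}^\#$.

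(i) Take $(z_1,z_2)=(\mu\sigma,\sigma/\mu)$. By Lemma \ref{lower}, $|h_\infty|=|h_\infty^\#|=e^{kR\sigma+o(\sigma)}$. By Lemma \ref{upper}, the quantities $|M_{00}|$, $|M_{00}^\#|$ and $|\tilde M_{01}\tilde M_{01}^\#|^{1/2}$ are at most $e^{k\delta\sigma+o(\sigma)}$. Since $\delta<R$, we obtain $|AA^\#|=e^{2kR\sigma+o(\sigma)}$, which exceeds $|\tilde M_{01}\tilde M_{01}^\#|$ for large $\sigma$.

(ii) Argue in the same way at $(z_1,z_2)=(\sigma,\sigma)$. There $|M_{00}|$, $|M_{00}^\#|$ and $|\tilde M_{1\beta}\tilde M_{1\beta}^\#|^{1/2}$ are at most $e^{k\max(a,\rho)\sigma+o(\sigma)}$, and $\max(a,\rho)<R$.

(iii) Both $A$ and $\tilde A$ contain the same term $h_\infty$. With $f:=\tilde M_{01}-M_{01}$, the hypothesis reads
\begin{equation}\label{key}
h_\infty\,f=\tilde M_{00}M_{01}-M_{00}\tilde M_{01}.
\end{equation}
Suppose that $f$ is nonzero at some pair of directions, and choose the plane in \eqref{theta} to contain both. Then \eqref{key} holds on $\C^*\times\C^*$, and $f\not\equiv0$ there.

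Let $\mathcal M_\sigma(g)$ denote the mean of $\log|g|$ over $\mathbb T_\sigma$. Since $\theta$ has mean zero on every circle about the origin, $\mathcal M_\sigma(e^{ikp\cdot d})=0$. Hence \eqref{key} and Lemma \ref{upper} give
\[
\mathcal M_\sigma(h_\infty)+\mathcal M_\sigma(f)\le k\delta\sigma+o(\sigma).
\]
The function $\log|f|$ is plurisubharmonic and not identically $-\infty$. So $\mathcal M_\sigma(f)$ is a finite convex function of $\log\sigma$, and therefore $\mathcal M_\sigma(f)\ge-C\log\sigma$ for $\sigma\ge2$. Now \eqref{mean} yields $2R/\pi\le\delta$, in contradiction with \eqref{delta}.
\end{proof}

\section{Determination of the Scatterer from Phaseless Data}\label{det}

We can now prove the main result. No wave number and no value of $\lambda$ has to be excluded.

\begin{theorem}\label{main}
Let $m\in\{2,3\}$ and $k>0$, and let Assumption \ref{sep} hold.
\begin{enumerate}
\item[(i)] Suppose that $R>a$. If two admissible scatterers in $\Omega$ satisfy $|U_\infty|=|\tilde U_\infty|$ on $\Sp\times\Sp$, then $U_\infty=\tilde U_\infty$ and $u_\infty=\tilde u_\infty$.
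\item[(ii)] For arbitrary $R>0$, the admissible scatterers in $\Omega$ with given data $|U_\infty|$ have at most two different far field patterns $u_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $|U_\infty|=|\tilde U_\infty|$. We apply Lemma \ref{two} in the variable $\hat x$ to $|X+Y|=|\tilde X+\tilde Y|$. It gives $X\overline Y=\tilde X\overline{\tilde Y}$ and one of the alternatives
\begin{align}
|X|&=|\tilde X|,\label{same}\\
|X|&=|\tilde Y|\quad\mbox{and}\quad|Y|=|\tilde X|.\label{swap}
\end{align}

We claim that, for any $R$, \eqref{same} implies $U_\infty=\tilde U_\infty$ and $u_\infty=\tilde u_\infty$. Apply Lemma \ref{two} in the variable $d$ to $|A+M_{01}|=|\tilde A+\tilde M_{01}|$. Case (b) is excluded by Lemma \ref{gap}(i). Thus $A\tilde M_{01}=\tilde AM_{01}$, and Lemma \ref{gap}(iii) gives $M_{01}=\tilde M_{01}$. By the density of plane waves,
\[
T(v_0(-\hat x),v)=\tilde T(v_0(-\hat x),v)\qquad\mbox{for all }v\in\mathcal H .
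\]
Taking $v=v_0(d)$ we get $M_{00}=\tilde M_{00}$, and so $X=\tilde X$. Since $A\not\equiv0$, Lemma \ref{split} shows that $X\not\equiv0$. The identity $X\overline Y=X\overline{\tilde Y}$ and analyticity now give $Y=\tilde Y$. Hence $U_\infty=\tilde U_\infty$, and Lemma \ref{remove} completes the proof of the claim.

(i) Suppose that \eqref{swap} holds. Lemma \ref{two}, applied in $d$ to $|A+M_{01}|=|\tilde M_{10}+\tilde M_{11}|$, gives $|A|=|\tilde M_{10}|$ or $|A|=|\tilde M_{11}|$. Both are impossible by Lemma \ref{gap}(ii). So \eqref{same} holds.

(ii) Fix one scatterer with the given data. For any other, $|\tilde X|$ is one of the two functions $|X|$ and $|Y|$. By the claim, scatterers with the same $|\tilde X|$ have the same $\tilde u_\infty$.
\end{proof}

\begin{remark}
Through Theorem \ref{main}(i), every uniqueness theorem for $u_\infty$ at a fixed frequency becomes one for $|U_\infty|$. For example, the data determine a sound-soft or sound-hard $C^2$ obstacle with connected complement \cite{KK}. They also determine a smooth, possibly absorbing, refractive index; see \cite[Chapter 10]{CK} for $m=3$ and \cite{Buk} for $m=2$.
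\end{remark}

In alternative \eqref{swap} the ball and the target exchange roles. A second small ball prevents this.

\begin{corollary}\label{small}
Let $0<kR<2$, and consider admissible scatterers in a ball $\Omega'$ of radius $a'$. Let $B'$ be a sound-soft ball of radius $R$ whose center is at distance more than $3(a'+R)$ from that of $\Omega'$. Let $\Omega$ contain $\overline{\Omega'}\cup\overline{B'}$, and let Assumption \ref{sep} hold. Then the modulus of the far field pattern of the scatterer together with $B$ and $B'$ determines the far field pattern of the scatterer alone.
\end{corollary}

\begin{proof}
The scatterer and $B'$ together form an admissible scatterer in $\Omega$, so the preceding proof applies. Let $U$ be the total field of the whole scene. Since $h$ is a solution in $\Omega$, Green's identity gives $Y=Y_1+Y_2$, where
\[
Y_1:=[U(\cdot,d),u^i(\cdot,-\hat x)]_{\partial B'},\qquad Y_2:=[U(\cdot,d),u^i(\cdot,-\hat x)]_{\partial\Omega'} .
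\]
Suppose that \eqref{swap} holds. Then $|Y_1+Y_2|^2=|\tilde X|^2$ lies in $\mathcal E(\overline B-\overline B)$ as a function of $\hat x$. The closed ball of radius $2\max(a',R)$ about $0$ and the two balls $\pm(\overline{B'}-\overline{\Omega'})$ are disjoint. By \eqref{conv} and Lemma \ref{split}, $Y_1\overline{Y_2}=0$.

Since $kR<2$, the number $k^2$ is not a Dirichlet eigenvalue of $B'$, and so plane waves span a dense subspace of $L^2(\partial B')$. If $Y_1\equiv0$, then $U$ has zero Cauchy data on $\partial B'$ and vanishes identically, which is impossible. By analyticity $Y_2\equiv0$. In the same way $\tilde Y_2\equiv0$.

By Rellich's lemma, the integral over $\partial\Omega'$ now drops out of Green's representation of $U$ and of $\tilde U$. Both fields are therefore equal to the total field of the two balls alone. Hence $X=\tilde X$, and \eqref{same} holds in every case.

By the claim in the proof of Theorem \ref{main}, the two scatterers have the same far field pattern in the presence of $B'$ alone. Lemma \ref{remove}, with $B'$ and $\Omega'$ in place of $B$ and $\Omega$, finishes the proof.
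\end{proof}

\section{Nonuniqueness without a Reference Ball}\label{non}

In this section $m=2$, the vectors in \eqref{theta} are the standard basis, and $(y_1,y_2)^\perp:=(-y_2,y_1)$. We first build a real medium that one evanescent plane wave cannot distinguish from the background. We then use this wave and its conjugate to transform all other solutions. The transformation is the twice iterated Moutard transformation, which is classical; see \cite{AN}, \cite{TT}. We include a direct verification.

\begin{lemma}\label{moutard}
Let $\psi_1,\psi_2,\psi_3$ be smooth solutions of $\Delta\psi+k^2n\psi=0$ in $\R^2$. Let $\omega_{jl}=-\omega_{lj}$ be any functions with
\[
\nabla\omega_{jl}=(\psi_j\nabla\psi_l-\psi_l\nabla\psi_j)^\perp .
\]
Suppose that $\omega:=\omega_{12}$ has no zeros, and put $Z:=\psi_1\omega_{23}+\psi_2\omega_{31}+\psi_3\omega_{12}$. Then $\tilde\psi:=Z/\omega$ solves $\Delta\tilde\psi+k^2\tilde n\tilde\psi=0$, where
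\[
k^2\tilde n:=k^2n+2\,\mathrm{div}(\nabla\omega/\omega).
\]
\end{lemma}

\begin{proof}
The functions $\omega_{jl}$ exist because $\psi_j\nabla\psi_l-\psi_l\nabla\psi_j$ is divergence free. Put
\[
S_{jl}:=\nabla\psi_j\cdot(\nabla\psi_l)^\perp=-S_{lj},\qquad D:=\psi_1S_{23}+\psi_2S_{31}+\psi_3S_{12}.
\]
In $\nabla Z$ the terms containing $\nabla\omega_{jl}$ cancel, so
\[
\nabla Z=\omega_{23}\nabla\psi_1+\omega_{31}\nabla\psi_2+\omega_{12}\nabla\psi_3,\qquad \Delta Z+k^2nZ=-2D .
\]
Furthermore $\Delta\omega=2S_{12}$. The product $\nabla\psi_j\cdot\nabla\omega$ equals $\psi_jS_{12}$ for $j=1,2$, and it equals $\psi_3S_{12}-D$ for $j=3$. Hence $\nabla Z\cdot\nabla\omega=S_{12}Z-D\omega$. Combining these identities,
\[
\omega^2(\Delta\tilde\psi+k^2\tilde n\tilde\psi)=\omega(\Delta Z+k^2nZ)-2\nabla Z\cdot\nabla\omega+Z\Delta\omega=0. \qedhere
\]
\end{proof}

The medium comes from orthogonal coordinates that are Cartesian outside a compact set. A related construction from the phase and amplitude of a propagating wave appears in \cite{KHP}.

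\begin{lemma}\label{coord}
Let $Q_1,Q_2,Q_3$ be disjoint closed squares with sides parallel to the axes. There are smooth real functions $\xi,\eta,\gamma$ on $\R^2$, equal to $x_1,x_2,1$ outside the squares and arbitrarily close to these functions in $C^\infty$, such that
\begin{equation}\label{orth}
\gamma>0,\qquad\nabla\eta=\gamma(\nabla\xi)^\perp,\qquad \eta\not\equiv x_2\ \mbox{ on each }Q_j .
\end{equation}
\end{lemma}

\begin{proof}
By translation and patching, it is enough to treat one square $Q$ centered at the origin. Let $f\not\equiv0$ be smooth, real, odd in $x_2$ and supported in a smaller concentric square $Q'$. Put $\eta:=x_2+\varepsilon f$ with $\varepsilon>0$ small. The gradient lines of $\eta$ solve
\[
\frac{\mathrm dx_1}{\mathrm dx_2}=\frac{\varepsilon\,\partial_1f}{1+\varepsilon\,\partial_2f}.
\]
The right-hand side is odd in $x_2$, so every solution is even in $x_2$. Let $\xi(x)$ be the value of $x_1$, at $x_2=-\infty$, on the gradient line through $x$. Evenness gives $\xi=x_1$ outside $Q'$. Moreover $\xi$ is smooth, $\partial_1\xi>0$ and $\nabla\xi\cdot\nabla\eta=0$. Thus \eqref{orth} holds with $\gamma:=\partial_2\eta/\partial_1\xi$. Finally, $(\xi,\eta,\gamma)\to(x_1,x_2,1)$ in $C^\infty$ as $\varepsilon\to0$.
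\end{proof}

\begin{theorem}\label{counter}
Let $k>0$ and $\tau>0$, and let $\Omega\subset\R^2$ be an open disk. There are positive functions $n,\tilde n$ with $n-1,\ \tilde n-1\in C_c^\infty(\Omega)$, arbitrarily close to $1$ in $C^\infty$, with the following properties.
\begin{enumerate}
\item[(i)] For all $\hat x,d\in\Sp$, the far field patterns of \eqref{medium} satisfy
\begin{equation}\label{gauge}
\tilde u_\infty(\hat x,d)=\frac{\chi(\hat x)}{\chi(d)}\,u_\infty(\hat x,d),\qquad \chi(\theta):=\frac{k\theta_2+i\tau}{k\theta_2-i\tau}.
\end{equation}
In particular, $|\tilde u_\infty|=|u_\infty|$ on $\Sp\times\Sp$.
\item[(ii)] No isometry of the plane carries $n$ to $\tilde n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take three small squares centered at the vertices of a nondegenerate scalene triangle in $\Omega$, and let $\xi,\eta,\gamma$ be given by Lemma \ref{coord}. Put
\[
\kappa:=\sqrt{k^2+\tau^2},\qquad \psi_1:=\sqrt\gamma\,e^{\tau\eta+i\kappa\xi},\qquad\psi_2:=\overline{\psi_1},\qquad
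\omega_{12}:=-\frac{i\kappa}\tau\,e^{2\tau\eta}.
\]
By \eqref{orth},
\begin{equation}\label{stream}
(\psi_1\nabla\psi_2-\psi_2\nabla\psi_1)^\perp=-2i\kappa\gamma e^{2\tau\eta}(\nabla\xi)^\perp=\nabla\omega_{12}.
\end{equation}
Taking the curl gives $\psi_1\Delta\psi_2=\psi_2\Delta\psi_1$. Hence
\begin{equation}\label{pair}
n:=-\frac{\Delta\psi_1}{k^2\psi_1},\qquad \tilde n:=n+\frac{4\tau}{k^2}\Delta\eta
\end{equation}
are real, and $\psi_1,\psi_2$ solve the equation with index $n$. Both indices equal $1$ outside the squares, and they can be made as close to $1$ as we wish. The index $\tilde n$ is the one in Lemma \ref{moutard}.

(i) For $z\in\C^*$ let $E_z(x):=e^{ikx\cdot\theta(z)}$. Set $q_1:=(\kappa+\tau)/k>1$ and $q_2:=-1/q_1$. Outside the squares we have $\psi_j=E_{q_j}$ for $j=1,2$. The functions
\[
m_j(z):=i\,\frac{z-q_j}{z+q_j}
\]
satisfy
\begin{equation}\label{mj}
m_j(z)\big(\theta(z)+\theta(q_j)\big)=\big(\theta(z)-\theta(q_j)\big)^\perp .
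\end{equation}
To see this, use the coordinates $\theta_1\pm i\theta_2=z^{\pm1}$, on which $\perp$ acts as multiplication by $\pm i$. Note also that $m_1(q_2)=-i\kappa/\tau$, so that $\omega_{12}=m_1(q_2)E_{q_1}E_{q_2}$ outside the squares.

Fix $d=\theta(z_0)$ with $|z_0|=1$, and let $\psi_3:=u=E_{z_0}+u^s$ be the total field for $n$. Its far field pattern at $\hat x=\theta(z)$ is
\[
F(z):=[u^s,E_{-z}]_{\partial\Omega}.
\]
This function is holomorphic in $\C^*$ and bounded by $Ce^{C\ip z}$. Green's identity in $\Omega$ gives
\[
F(-q_j)=[u,\psi_j]_{\partial\Omega}-[E_{z_0},E_{q_j}]_{\partial\Omega}=0,\qquad j=1,2 .
\]
So $m_jF$ is also holomorphic in $\C^*$, with a bound of the same form. By Cauchy's estimates its Laurent coefficients satisfy $|f_\ell|\le C^{|\ell|+1}/|\ell|!$. For large $r$, the series $\sum_{\ell\in\mathbb Z}f_\ell i^\ell H_\ell(kr)e^{i\ell\varphi}$ therefore converges geometrically. We solve the exterior Dirichlet problem with these boundary values and multiply by a constant. This yields a radiating solution $w_j$, outside a large disk, with far field pattern $m_jF$.

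The gradient of a radiating solution is radiating, and its far field pattern is obtained by multiplying with $ik\hat x$. Hence \eqref{mj} and Rellich's lemma give
\[
\nabla w_j+ik\theta(q_j)w_j=\big(\nabla u^s-ik\theta(q_j)u^s\big)^\perp .
\]
By \eqref{mj}, the same identity holds with $m_j(z_0)E_{z_0}$ and $E_{z_0}$ in place of $w_j$ and $u^s$. We may thus choose the additive constants in $\omega_{13}$ and $\omega_{23}$ so that, outside the large disk,
\[
\omega_{j3}=E_{q_j}\big(m_j(z_0)E_{z_0}+w_j\big),\qquad j=1,2 .
\]
Lemma \ref{moutard} now provides a solution $\tilde\psi$ in all of $\R^2$ for the index $\tilde n$. Outside the large disk it equals
\[
\tilde\psi=\Big(1+\frac{m_2(z_0)-m_1(z_0)}{m_1(q_2)}\Big)E_{z_0}+u^s+\frac{w_2-w_1}{m_1(q_2)} .
\]
Since $q_1q_2=-1$ and $q_1+q_2=2\tau/k$, we have
\[
1+\frac{m_2(z)-m_1(z)}{m_1(q_2)}=\frac{(z-q_1)(z-q_2)}{(z+q_1)(z+q_2)}=\chi(\theta(z)).
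\]
So $\tilde\psi$ is the sum of $\chi(d)u^i(\cdot,d)$ and a radiating field with far field pattern $\chi(\hat x)u_\infty(\hat x,d)$. Dividing by $\chi(d)$ and using uniqueness for \eqref{medium}, we obtain \eqref{gauge}.

(ii) Let $K$ be the complement of the unbounded component of $\R^2\setminus\mathrm{supp}(n-1)$, and define $\tilde K$ likewise. Then $K\subset Q_1\cup Q_2\cup Q_3$. Outside $K$ we have $\psi_1=E_{q_1}$ by analyticity, and then $\eta=x_2$ by \eqref{stream}. Therefore $\tilde K\subset K$ by \eqref{pair}, and each $K_j:=K\cap Q_j$ is nonempty by \eqref{orth}.

Suppose that an isometry carries $n$ to $\tilde n$. It maps the compact set $K$ into itself, hence onto itself. If the squares are small enough it permutes the sets $K_j$, and it preserves each of them because the sides of the triangle have different lengths. It then fixes the center of the smallest disk containing $K_j$, which lies in $Q_j$. For small squares these three points are not collinear, so the isometry is the identity. Now \eqref{pair} gives $\Delta\eta=0$, and hence $\eta\equiv x_2$. This contradicts \eqref{orth}.
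\end{proof}

\begin{remark}
By \eqref{gauge}, the far field operators of $n$ and $\tilde n$ are unitarily equivalent. Their eigenvalues, which are another spectral signature available at a fixed frequency, thus also fail to separate the two media. By Theorem \ref{main}(i) and \cite{Buk}, the cross sections do separate them once the reference ball is present.
\end{remark}

\section{Conclusion}

Cross sections for single plane waves at one frequency determine the far field pattern of any admissible scatterer, provided that one sufficiently large ball, or two arbitrarily small ones, are suitably placed in the scene. Without a reference object they do not determine a planar medium, even up to rigid motions. We do not know whether the second possibility in Theorem \ref{main}(ii) ever occurs. Uniqueness up to translation without a reference object is not decided here for obstacles, or for media in $\R^3$. Our proof relies on analytic continuation and gives no stability estimate.

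\begin{thebibliography}{99}

\bibitem{AN} C. Athorne and J. J. C. Nimmo, On the Moutard transformation for integrable partial differential equations, \emph{Inverse Problems} 7 (1991).

\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{Buk} A. L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, \emph{J. Inverse Ill-Posed Probl.} 16 (2008).

\bibitem{CCMM} F. Cakoni, D. Colton, S. Meng and P. Monk, Stekloff eigenvalues in inverse scattering, \emph{SIAM J. Appl. Math.} 76 (2016).

\bibitem{CLMZ} F. Cakoni, H. Lee, P. Monk and Y. Zhang, A spectral target signature for thin surfaces with higher order jump conditions, arXiv:2201.06178 (2022).

\bibitem{CS} K. Chadan and P. C. Sabatier, \emph{Inverse Problems in Quantum Scattering Theory}, 2nd ed., Springer, 1989.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, 2013.

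\bibitem{Cri} J. H. Crichton, Phase-shift ambiguities for spin-independent scattering, \emph{Nuovo Cimento A} 45 (1966).

\bibitem{DZG} H. Dong, D. Zhang and Y. Guo, A reference ball based iterative algorithm for imaging acoustic obstacle from phaseless far-field data, \emph{Inverse Probl. Imaging} 13 (2019).

\bibitem{GN} P. G. Grinevich and R. G. Novikov, Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials, \emph{Comm. Math. Phys.} 174 (1995).

\bibitem{IM} C. Itzykson and A. Martin, Phase-shift ambiguities for analytic amplitudes, \emph{Nuovo Cimento A} 17 (1973).

\bibitem{JLZ} X. Ji, X. Liu and B. Zhang, Target reconstruction with a reference point scatterer using phaseless far field patterns, \emph{SIAM J. Imaging Sci.} 12 (2019).

\bibitem{KHP} C. G. King, S. A. R. Horsley and T. G. Philbin, Designing scattering-free isotropic index profiles using phase-amplitude equations, \emph{Phys. Rev. A} 97 (2018).

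\bibitem{KK} A. Kirsch and R. Kress, Uniqueness in inverse obstacle scattering, \emph{Inverse Problems} 9 (1993).

\bibitem{KR} R. Kress and W. Rundell, Inverse obstacle scattering with modulus of the far field pattern as data, in \emph{Inverse Problems in Medical Imaging and Nondestructive Testing}, Springer, 1997.

\bibitem{KS} S. Kusiak and J. Sylvester, The scattering support, \emph{Comm. Pure Appl. Math.} 56 (2003).

\bibitem{LU} E. N. Leith and J. Upatnieks, Reconstructed wavefronts and communication theory, \emph{J. Opt. Soc. Amer.} 52 (1962).

\bibitem{LLZ} J. Li, H. Liu and J. Zou, Strengthened linear sampling method with a reference ball, \emph{SIAM J. Sci. Comput.} 31 (2009).

\bibitem{Martin} A. Martin, Construction of the scattering amplitude from the differential cross-sections, \emph{Nuovo Cimento A} 59 (1969).

\bibitem{Newton} R. G. Newton, Determination of the amplitude from the differential cross section by unitarity, \emph{J. Math. Phys.} 9 (1968).

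\bibitem{Nov} R. G. Novikov, Explicit formulas and global uniqueness for phaseless inverse scattering in multidimensions, \emph{J. Geom. Anal.} 26 (2016).

\bibitem{NS} R. G. Novikov and V. N. Sivkin, Phaseless inverse scattering with background information, \emph{Inverse Problems} 37 (2021).

\bibitem{TT} I. A. Taimanov and S. P. Tsarev, Two-dimensional rational solitons and their blowup via the Moutard transformation, \emph{Theoret. and Math. Phys.} 157 (2008).

\bibitem{XZZ} X. Xu, B. Zhang and H. Zhang, Uniqueness in inverse scattering problems with phaseless far-field data at a fixed frequency. II, \emph{SIAM J. Appl. Math.} 78 (2018).

\bibitem{ZG} D. Zhang and Y. Guo, Uniqueness results on phaseless inverse acoustic scattering with a reference ball, \emph{Inverse Problems} 34 (2018).

\end{thebibliography}

\end{document}
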